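\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\dd}{\mathsf{d}}

\begin{document}

\begin{center}
{\LARGE\bf On extremal families in Nori's connectivity theorem}\footnote{Math. classification: 14C25, 14C30, 14D07, 13D02}
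\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the theorem of Green and Voisin on the largest component of the Noether--Lefschetz locus to one-cycles on hypersurfaces of any dimension $n\ge 3$ and any degree $d\ge 2n$. Among the families of codimension at most $d-2n+1$, only the hypersurfaces containing a line carry a cohomology class of degree $2n-2$ which does not come from the ambient space, and this class is the one of the line. For threefolds of degree $d\ge 6$ this determines the largest family with a non-torsion normal function. We also find, for every $d\ge 2n+1$, the exact codimension up to which Nori's connectivity theorem holds. Both results come from a description of the equality case in Green's vanishing theorem for Koszul homology.
\end{abstract}

\section{Introduction}
\label{intro}
The explicit Noether--Lefschetz theorem says that a family of smooth degree $d$ surfaces in $\PP^3$ carrying an extra divisor class has codimension at least $d-3$. Green \cite{Gr89a} and Voisin \cite{Vo88} proved that for $d\ge 5$ equality forces the surfaces to contain a line. On a hypersurface of dimension $n\ge 3$ all curves have proportional cohomology classes, and the natural place to look for an extra class of a one-cycle is the total space of the family. For threefolds such a class is the invariant of a normal function. In general it is governed by Nori's connectivity theorem \cite{No93}.

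Let $U\subseteq H^0(\PP^{n+1},\OO(d))$ be the space of equations of smooth complex hypersurfaces of degree $d$, and let $\GL=\GL_{n+2}(\C)$. By a \textit{family} we mean a morphism $f:B\to U$ from a smooth irreducible quasi-projective variety. Its \textit{corank} at $b\in B$ is the dimension of the cokernel of the Kodaira--Spencer map $T_bB\to R_d$, where $R$ is the Jacobian ring of $f(b)$. At a general point this is the codimension of $\GL\cdot f(B)$ in $U$. Write $\cX_B\subseteq\PP^{n+1}\times B$ for the total space and
$$
r_k:H^k(\PP^{n+1}\times B,\Q)\longrightarrow H^k(\cX_B,\Q)
$$
for the restriction, which is injective for $k\le 2n$. By Nori's theorem, $r_k$ is bijective for $k<2n$ when the corank is zero and $d$ is large.

Effective versions were obtained by Paranjape \cite{Pa94}, Nagel \cite{Na02} and Asakura--Saito \cite{AS06}. Voisin \cite{Vo02} showed that in corank zero the optimal condition is $d\ge 2n+1$. In positive corank, Green's vanishing theorem \cite{Gr88} gives the surjectivity of $r_{2n-2}$ up to corank $d-2n$, and that of $r_{2n-1}$ up to corank $d-2n-1$. For $n=3$ the first statement is the effective form of the Green--Voisin theorem on the Abel--Jacobi map \cite{Gr89b}. Otwinowska \cite{Ot04} found bounds which are asymptotically optimal as $d\to\infty$, and conjectured that the first extra classes to appear are algebraic. Since the locus $\Sigma\subseteq U$ of hypersurfaces containing a line has codimension $d-2n+1$, two questions are left for a given $n$ and $d$. Is $\Sigma$ the only family of that codimension with an extra class of degree $2n-2$? And what is the exact corank up to which Nori's theorem holds? Our main result answers the first question.

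\begin{theorem}
\label{thm1}
Let $n\ge 3$ and $d\ge 2n$. Let $f:B\to U$ be a family of corank at most $d-2n+1$ at every point. Then $r_{2n-2}$ fails to be surjective if and only if $\GL\cdot f(B)$ is a dense subset of $\Sigma$. In that case the general fiber contains exactly one line, and the cokernel of $r_{2n-2}$ is one-dimensional, generated by the class of the closure of the union of these lines.
\end{theorem}

The condition $d\ge 2n$ only says that $\Sigma\ne U$. Thus, in contrast with quartic surfaces, there is no exceptional degree when $n\ge 3$. For threefolds we obtain the following statement.

\begin{corollary}
\label{cor1}
Let $n=3$ and $d\ge 6$. Let $Y\subseteq U$ be an irreducible closed subvariety of codimension at most $d-5$, and let $B\to Y$ be a dominant family. If $Y\ne\Sigma$, every horizontal normal function on $B$ is torsion, and the Abel--Jacobi map of a very general member of $Y$ has torsion image. If $Y=\Sigma$, the horizontal normal functions on $B$ form a group of rank one. It is generated up to finite index by the normal function of $d\cdot L-H^2$, where $L$ is the line and $H$ is a hyperplane section.
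\end{corollary}

For instance, $\Sigma$ is the only divisor in the space of smooth sextic threefolds which acquires a non-torsion horizontal normal function after a base change. The same methods answer the second question.

\begin{theorem}
\label{thm2}
Let $n\ge 2$ and $d\ge 2n+1$. For every family of corank at most $d-2n$ at every point, $r_k$ is bijective for all $k<2n$. This fails for some family of corank $d-2n+1$.
\end{theorem}

We do not classify the families of corank $d-2n+1$ for which $r_{2n-1}$ is not surjective.

For surfaces, an extra class gives a linear functional on a quotient of the polynomial ring, and the line can be recovered from the Hilbert function of that quotient. For $n\ge 3$ it gives instead a functional on a higher Koszul homology group. We show that when such a group is non-zero in the last degree allowed by Green's theorem, the tangent space of the family contains all forms of degree $d$ vanishing on some line (Proposition \ref{propline}). The essential case is that of a hyperplane in the space of forms, which becomes a computation with polynomial differential forms. To first order the line need not lie on the hypersurface, and a separate argument along the family is required to show that it does.

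In \S\ref{sec2} we recall Green's theorem and the reduction of Nori's theorem to Koszul homology. Hyperplanes are treated in \S\ref{sec3}, and the equality case of Green's theorem in \S\ref{sec4}. In \S\ref{sec5} we study the locus $\Sigma$ and characterize it by its tangent spaces. The results stated above are proved in \S\ref{sec6}.

\section{Koszul homology and cohomology of families}
\label{sec2}
In this section we fix the notation and collect the standard tools. We assume throughout that $n\ge 2$ and $d\ge 2n$. Let $V=\C^{n+2}$, with basis $e_0,\ldots,e_{n+1}$ and coordinate ring $S=\C[x_0,\ldots,x_{n+1}]$, and let $\PP=\PP^{n+1}$. For $F\in U$ we denote by $J$ its Jacobian ideal and put $R=S/J$.

\begin{definition}
Let $T$ be a vector space with a linear map $T\to S_d$, and let $N$ be a graded $S$-module. We write $K_q(T,N)_j$ for the middle homology of the Koszul complex
$$
\Lambda^{q+1}T\otimes N_j\xrightarrow{\ \partial\ }\Lambda^qT\otimes N_{j+d}\xrightarrow{\ \partial\ }\Lambda^{q-1}T\otimes N_{j+2d}.
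$$
\end{definition}

If $T\to S_d$ has kernel $T_0$ and image $T_1$, then
\begin{equation}
\label{eqkernel}
K_q(T,N)_j\simeq\bigoplus_{a\ge 0}\Lambda^aT_0\otimes K_{q-a}(T_1,N)_j.
\end{equation}

\begin{theorem}[Green \cite{Gr88}]
\label{thmgreen}
If $T\subseteq S_d$ is base point free of codimension $c$, then $K_q(T,S)_j=0$ for $j\ge q+c$.
\end{theorem}

When the image of $T$ is base point free, $M:=\ker(T\otimes\OO_\PP\to\OO_\PP(d))$ is a vector bundle, and there are exact sequences
\begin{equation}
\label{eqM}
0\to\Lambda^{q+1}M\to\Lambda^{q+1}T\otimes\OO_\PP\to\Lambda^qM(d)\to 0.
\end{equation}
Hence the Koszul cycles in $\Lambda^qT\otimes S_k$ form the space $Z_q(k):=H^0(\Lambda^qM(k))$, and
\begin{equation}
\label{eqH1}
K_q(T,S)_j\simeq H^1(\Lambda^{q+1}M(j))\quad\text{for }j\ge -1.
\end{equation}
The same holds on $\PP^1$. Up to sign, \eqref{eqH1} is compatible with exterior product by syzygies, with contraction by elements of $T^*$, and with restriction to a line.

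\begin{lemma}
\label{lemhigher}
Let $T\subseteq S_d$ be base point free of codimension $c$. Then $H^{s+1}(\Lambda^pM(k))=0$ whenever $s\ge 1$, $k\ge -s$ and $k+sd\ge p+c-s-1$.
\end{lemma}

\begin{proof}
We have $H^{s+1}(\OO(k))=0$, which is the case $p=0$. For $p\ge 1$ it follows from \eqref{eqM} that our group is a quotient of $H^s(\Lambda^{p-1}M(k+d))$. This vanishes by induction if $s\ge 2$, by Theorem \ref{thmgreen} if $s=1<p$, and trivially if $s=p=1$.
\end{proof}

\begin{lemma}
\label{lemR}
Let $F\in U$ and let $J_d\subseteq T\subseteq S_d$, with $T$ of codimension $c$. The map $K_q(T,S)_j\to K_q(T,R)_j$ is surjective for $j\ge q+c-1$. In particular $K_q(T,R)_j=0$ for $j\ge q+c$.
\end{lemma}

\begin{proof}
The modules $\Lambda^sV\otimes S(-s(d-1))$ form the Koszul resolution of $R$. Thus the cokernel of our map is filtered by subquotients of $\Lambda^sV\otimes K_{q-s}(T,S)_{j+s}$ with $s\ge 1$. These vanish by Theorem \ref{thmgreen}.
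\end{proof}

Let now $f:B\to U$ be a family, and let $\VV$ be the local system of primitive rational cohomology of the fibers. By the Lefschetz theorems and the degeneration of the Leray spectral sequence,
\begin{equation}
\label{eqleray}
\operatorname{coker}r_k\simeq H^{k-n}(B,\VV).
\end{equation}
The \textit{saturation} of the family is $\GL\times B\to U$, $(g,b)\mapsto g\cdot f(b)$. It has the same coranks, and its total space is isomorphic to $\GL\times\cX_B$, so $H^a(B,\VV)$ is a direct summand of $H^a(\GL\times B,\VV)$. A family obtained in this way will be called \textit{saturated}. For a saturated family, the image of $T_bB\to S_d$ contains $J_d$ and its codimension is the corank. For general $b$ this image is the tangent space at $f(b)$ of the closure of $f(B)$.

Let $\DR=\Omega_B^\bullet\otimes\cH$ be the holomorphic de Rham complex of $\cH=\VV\otimes\OO_B$, filtered by $F^p\DR=\Omega_B^\bullet\otimes F^{p-\bullet}\cH$. The graded pieces $\cC^p=F^p\DR/F^{p+1}\DR$ are complexes of vector bundles. We need two known facts.
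\begin{itemize}
\item[(A)] The space $H^a(B,\VV)$ has a mixed Hodge structure with weights $\ge n+a$, whose subspace $F^p$ lies in the image of $\mathbb{H}^a(B,F^p\DR)$ \cite{Sa90}.
\item[(B)] One has $H^{n-m,m}_{\mathrm{prim}}\simeq R_{(m+1)d-n-2}$, and the infinitesimal variation of Hodge structure is given by multiplication, up to non-zero constants (Griffiths, see \cite[Chapter 6]{Vo03}).
\end{itemize}
By (B) and Poincar\'e duality, the $i$-th cohomology of the fiber of $\cC^p$ at $b$ is dual to
\begin{equation}
\label{eqfiber}
K_i(T_bB,R)_{(p-i)d-n-2}.
\end{equation}
For $p\in\{n-1,n\}$ let $\cE^p$ be the $(p-1)$-th cohomology sheaf of $\cC^p$, and put
$$
\mathbf{H}_p:=\mathbb{H}^{p-1}(B,F^p\DR),\qquad j_0:=d-n-2.
$$
The next proposition is Nori's argument \cite{No93}, in the form we need.

\begin{proposition}
\label{propnori}
Suppose the family is saturated, of corank at most $d-2n+1$ at every point.
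\begin{itemize}
\item[(i)] $H^a(B,\VV)=0$ for $a\le n-3$. The map $\mathbf{H}_{n-1}\to H^{n-2}(B,\VV_\C)$ is surjective. If $\mathbf{H}_n=0$, then $H^{n-1}(B,\VV)=0$.
\item[(ii)] For $p\in\{n-1,n\}$, the space $\mathbf{H}_p$ injects into the sections of $\cE^p$ over any non-empty analytic open subset of $B$. Over a dense Zariski open subset, $\cE^p$ is a vector bundle with fibers dual to $K_{p-1}(T_bB,R)_{j_0}$.
\end{itemize}
\end{proposition}

\begin{proof}
If $i\le n-1$ and $p-i\ge 2$, then $(p-i)d-n-2\ge i+(d-2n+1)$. Hence \eqref{eqfiber} vanishes at every point, by Lemma \ref{lemR} and \eqref{eqkernel}, and $\cC^p$ is exact in degree $i$. Therefore
\begin{equation}
\label{eqvanish}
\mathbb{H}^a(B,F^{a+2}\DR)=0\quad\text{for }a\le n-1.
\end{equation}
By (A), for such $a$ the Hodge types $(u,v)$ of $H^a(B,\VV)$ satisfy $u,v\le a+1$ and $u+v\ge n+a$. There are no such types if $a\le n-3$. If $a=n-2$ the only one is $(n-1,n-1)$. If $a=n-1$ and $\mathbf{H}_n=0$, then also $u,v\le n-1$, and no type is left. This proves (i).

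For $p\in\{n-1,n\}$ all fibers of $\cC^p$ are exact in degrees less than $p-1$. The differentials leaving those degrees then have constant rank, so $\cE^p$ is a subsheaf of a vector bundle and $\mathbb{H}^{p-1}(B,\cC^p)=H^0(B,\cE^p)$. By \eqref{eqvanish} the space $\mathbf{H}_p$ injects into this group. Now (ii) follows from the identity theorem and \eqref{eqfiber}.
\end{proof}

\section{Koszul homology of a hyperplane}
\label{sec3}
In this section we study the group $K_q(T,S)_q$ for a base point free hyperplane $T\subseteq S_d$. This is the last degree not covered by Theorem \ref{thmgreen}.

Let $D=\operatorname{Sym}V=\C[X_0,\ldots,X_{n+1}]$. We let $x_i$ act on $D$ as $\partial/\partial X_i$, write $\circ$ for this action, and so identify $D_k$ with $S_k^*$.

\begin{definition}
The \textit{support} of $\varphi\in D_d$ is the smallest subspace $\Pi\subseteq V$ such that $\varphi\in\operatorname{Sym}^d\Pi$. We say that $\varphi$ is \textit{binary} if $\dim\Pi=2$.
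\end{definition}

Thus $\Pi=S_{d-1}\circ\varphi$, and $\ker\varphi\subseteq S_d$ contains every form vanishing on $\Pi$. The space $\ker\varphi$ is a base point free hyperplane exactly when $\dim\Pi\ge 2$.

Whenever a line $L\subseteq\PP$ is given, we choose coordinates in which its ideal is $I_L=\langle x_2,\ldots,x_{n+1}\rangle$ and put $\bar S=\C[x_0,x_1]$. We call \textit{weight} the degree in the variables $x_2,\ldots,x_{n+1}$. A subspace $T\supseteq I_{L,d}$ splits as $\bar T\oplus I_{L,d}$ with $\bar T\subseteq\bar S_d$. Its Koszul complex is therefore graded by weight, and
$$
K_q(T,S)_j=K_q(\bar T,\bar S)_j\oplus K_q^+(T,S)_j,
$$
where $K^+_q$ is the part of positive weight. The projection to the first summand is the restriction to $L$. If $T$ is base point free of codimension $c$, the bundle $\bar M:=\ker(\bar T\otimes\OO_L\to\OO_L(d))$ has no sections, so
\begin{equation}
\label{eqsplit}
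\bar M\simeq\bigoplus_{i=1}^{d-c}\OO_L(-a_i),\qquad a_i\ge 1,\qquad\sum_i a_i=d.
\end{equation}

We regard $D\otimes\Lambda^\bullet V$ as the algebra of polynomial differential forms, with exterior derivative $\dd=\sum_ie_i\wedge\partial/\partial X_i$. On $D\otimes D\otimes\Lambda^\bullet V$, with two sets of variables $X$ and $Y$, there are two such operators $\dd_X$ and $\dd_Y$, and they anticommute.

\begin{lemma}
\label{lemforms}
Let $\varphi\in D_d$ have support $\Pi$ with $\dim\Pi\ge 2$, and let $\beta\in D_{d-1}\otimes\Lambda^2V$ satisfy
\begin{equation}
\label{eqbeta}
\dd\varphi(X)\wedge\beta(Y)+\dd\varphi(Y)\wedge\beta(X)=0.
\end{equation}
Then $\beta=v\wedge\dd\varphi+\eta$ with $v\in V$ and $\eta\in D_{d-1}\otimes\Lambda^2\Pi$. If $\dim\Pi\ge 3$ one can take $\eta=0$.
\end{lemma}

\begin{proof}
View $\dd\varphi$ as a surjection $a:S_{d-1}\to\Pi$, and $\beta$ as a linear map $b:S_{d-1}\to\Lambda^2V$. Then \eqref{eqbeta} reads
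$$
a(g)\wedge b(g')+a(g')\wedge b(g)=0\quad\text{for all }g,g'\in S_{d-1}.
$$
Let $\sigma$ be a linear section of $a$. We have $y\wedge b(\sigma y)=0$ for all $y\in\Pi$. The complex $(\operatorname{Sym}\Pi^*\otimes\Lambda^\bullet V,\ y\wedge)$ is the Koszul complex of the coordinates of $\Pi$ tensored with $\Lambda^\bullet(V/\Pi)$, so it is exact in positive polynomial degree. Hence $b(\sigma y)=v\wedge y$ for some $v\in V$.

The map $\eta=b-v\wedge a$ vanishes on $\sigma(\Pi)$. For $g\in\ker a$ we have $y\wedge\eta(g)=0$ for all $y\in\Pi$. A bivector with this property lies in $\Lambda^2\Pi$ if $\dim\Pi=2$, and is zero if $\dim\Pi\ge 3$.
\end{proof}

\begin{lemma}
\label{lemfirst}
Let $T=\ker\varphi\subseteq S_d$ be a base point free hyperplane. If $\varphi$ is not binary, then $K_1(T,S)_1=0$. If $\varphi$ is binary with support $\Pi$, then $K_1^+(T,S)_1=0$ with respect to the line $\PP(\Pi)$.
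\end{lemma}

\begin{proof}
Let $\psi$ be a functional on $T\otimes S_{d+1}$ vanishing on the Koszul boundaries. In the binary case assume that it is homogeneous of positive weight. We must show that $\psi$ vanishes on the Koszul cycles.

Extend $\psi$ to $S_d\otimes S_{d+1}$, keeping its weight in the binary case. View it as a polynomial $\psi(X,Y)$ of bidegree $(d,d+1)$, and put $\psi^t(X,Y)=\psi(Y,X)$. For each $i$, the skew form
$$
(G,G')\longmapsto\psi(G\otimes x_iG')-\psi(G'\otimes x_iG)
$$
on $S_d$ vanishes on $T\times T$, so it equals $\varphi\otimes\gamma_i-\gamma_i\otimes\varphi$ for some $\gamma_i\in D_d$. In terms of the one-form $\gamma=\sum_i\gamma_ie_i$ this says
\begin{equation}
\label{eqpsi}
\dd_Y\psi-\dd_X\psi^t=\varphi(X)\gamma(Y)-\varphi(Y)\gamma(X).
\end{equation}
The operator $\dd_X\dd_Y$ kills the left hand side. Applying it to the right hand side, we find that $\beta:=\dd\gamma$ satisfies \eqref{eqbeta}.

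We claim that $\beta=v\wedge\dd\varphi$ for some $v\in V$. If $\varphi$ is not binary this is Lemma \ref{lemforms}. In the binary case give $X_i$, $Y_i$, $e_i$ weight $0$ for $i\le 1$ and weight $1$ for $i\ge 2$. The operators $\dd_X$ and $\dd_Y$ preserve weights, so we may take $\gamma$ and $\beta$ of the same positive weight as $\psi$. Lemma \ref{lemforms} gives $\beta=v\wedge\dd\varphi+h\,e_0\wedge e_1$ with $h\in D_{d-1}$. Since $\dd\beta=0$ we have $\dd h\wedge e_0\wedge e_1=0$, that is $h\in\C[X_0,X_1]$. So the last term has weight zero, and the claim follows by taking the component of the weight of $\beta$.

The form $\gamma+\varphi v$ is therefore closed, and equals $\dd\Gamma$ for some $\Gamma\in D_{d+1}$. Put $\psi_1=\psi-\varphi(X)\Gamma(Y)$, which agrees with $\psi$ on $T\otimes S_{d+1}$. By \eqref{eqpsi} we have $\dd_Y\psi_1=\dd_X\psi_1^t$. This means that $\psi_1$ vanishes on $\partial(\Lambda^2S_d\otimes S_1)$. As $K_1(S_d,S)_1=0$ by Theorem \ref{thmgreen}, it vanishes on all cycles in $S_d\otimes S_{d+1}$.
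\end{proof}

\begin{proposition}
\label{prophyper}
Let $T=\ker\varphi\subseteq S_d$ be a base point free hyperplane, and let $q\ge 1$. If $\varphi$ is not binary, then $K_q(T,S)_q=0$. If $\varphi$ is binary, then $K_q^+(T,S)_q=0$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}
\label{eqprod}
K_q(T,S)_q=\underbrace{Z_1(1)\wedge\cdots\wedge Z_1(1)}_{q-1}\wedge\, K_1(T,S)_1.
\end{equation}
Let $A=S/\langle T\rangle$, so that $\dim A_d=1$ and, by Theorem \ref{thmgreen}, $A_{d+1}=0$. Computing with the Koszul resolution of $\C$ we get
$$
Z_1(2)/S_1\cdot Z_1(1)=\operatorname{Tor}^S_2(A,\C)_{d+2}=\operatorname{coker}\left(\Lambda^3S_1\otimes S_{d-1}\to\Lambda^2S_1\otimes A_d\right).
$$
The dual of this space consists of the $\alpha\in\Lambda^2V$ such that $y\wedge\alpha=0$ for all $y$ in the support of $\varphi$, so it has dimension at most one. Thus $Z_1(2)=S_1\cdot Z_1(1)+\C u_0$ for some $u_0$, possibly zero.

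By Theorem \ref{thmgreen} and Lemma \ref{lemhigher}, the bundle $\Lambda^pM$ is $(p+1)$-regular for every $p$. For two $0$-regular vector bundles $E,E'$ on $\PP$ the map $H^0(E)\otimes H^0(E')\to H^0(E\otimes E')$ is surjective \cite[\S1.8]{La04}. Since $\Lambda^pM$ is a direct summand of $M\otimes\Lambda^{p-1}M$, we obtain for $p\ge 1$ and $k-p\ge 2$
$$
Z_p(k)=Z_1(2)\wedge Z_{p-1}(k-2)=Z_1(1)\wedge Z_{p-1}(k-1)+u_0\wedge Z_{p-1}(k-2).
$$
Apply this repeatedly, starting from $Z_q(q+d)$. The difference $k-p$ starts at $d\ge 4$ and drops, by one, only when a factor $u_0$ appears. This happens at most once in a non-zero term, because $u_0\wedge u_0=0$. Hence $Z_q(q+d)$ is spanned by products $h\,u_1\wedge\cdots\wedge u_q$ of a polynomial and $q$ syzygies, with $u_2,\ldots,u_q\in Z_1(1)$ and $hu_1\in Z_1(d+1)$. This proves \eqref{eqprod}. If $\varphi$ is not binary, we conclude by Lemma \ref{lemfirst}.

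Suppose $\varphi$ is binary, and fix $h_0\in\bar S_d\setminus\bar T$, which generates $K_0(\bar T,\bar S)_0=H^1(\bar M)$. By \eqref{eqsplit} we have $\bar M\simeq\OO_L(-2)\oplus\OO_L(-1)^{d-2}$. So the map $H^0(\bar M(1))\otimes\bar M\to\Lambda^2\bar M(1)$ is surjective, and it is surjective on $H^1$ as well. Together with Lemma \ref{lemfirst}, this shows that $K_1(T,S)_1$ is spanned by classes $h_0u$ with $u\in Z_1(1)$. By \eqref{eqprod}, the space $K_q(T,S)_q$ is spanned by classes $h_0\,u_1\wedge\cdots\wedge u_q$, where each $u_i\in Z_1(1)$ is homogeneous for the weight. If such a product has positive weight, then so does some $u_i$. Then $h_0u_i$ is a boundary by Lemma \ref{lemfirst}, and so is the product.
\end{proof}

\section{The equality case in Green's theorem}
\label{sec4}
We now pass to arbitrary codimension, and then to the Jacobian ring. In this section $F\in U$, the subspace $T\subseteq S_d$ contains $J_d$ and has codimension $c\ge 1$, and
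$$
q\ge 1,\qquad j=q+c-1.
$$
The induction on the codimension used below is the one in Green's proof of Theorem \ref{thmgreen}.

\begin{proposition}
\label{propline}
If $K_q(T,S)_j\ne 0$, there is a line $L$ such that $I_{L,d}\subseteq T$. Whenever $T$ contains $I_{L,d}$ for a line $L$, one has $K_q^+(T,S)_j=0$.
\end{proposition}

\begin{proof}
If $T'=T\oplus\C G\subseteq S_d$, there is an exact sequence
$$
K_{q+1}(T',S)_j\longrightarrow K_q(T,S)_j\xrightarrow{\ \cdot G\ }K_q(T,S)_{j+d},
$$
whose last term vanishes by Theorem \ref{thmgreen}. Iterating $c-1$ times, we get for every non-zero $\varphi\in T^\perp$ a surjection
\begin{equation}
\label{eqchain}
K_j(\ker\varphi,S)_j\longrightarrow K_q(T,S)_j.
\end{equation}
If $I_{L,d}\subseteq T$, then $\varphi$ is binary and all the forms $G$ can be taken in $\bar S_d$. Then \eqref{eqchain} preserves weights, and the second assertion follows from Proposition \ref{prophyper}.

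Suppose $K_q(T,S)_j\ne 0$. By \eqref{eqchain} and Proposition \ref{prophyper}, every non-zero element of $T^\perp$ is binary. We must show that they all have the same support. Assume that $\varphi,\varphi'\in T^\perp$ have supports $\Pi\ne\Pi'$. Since $\varphi+\varphi'$ is binary, there is a linear form $\ell$, not identically zero on $\Pi+\Pi'$, such that $\ell\circ(\varphi+\varphi')=0$. Then $\ell\circ\varphi=-\ell\circ\varphi'$ is a non-zero element of $\operatorname{Sym}^{d-1}(\Pi\cap\Pi')$, so it equals $v^{d-1}$ for some $v\in V\setminus\{0\}$. As $\ell J_{d-1}\subseteq T$, all partial derivatives of $F$ annihilate $v^{d-1}$, that is, they vanish at $v$. This contradicts $F\in U$.
\end{proof}

Suppose that $I_{L,d}\subseteq T$. Let $\bar J\subseteq\bar S_{d-1}$ be the space spanned by the restrictions to $L$ of the partial derivatives of $F$, and let $\rho=\rho(F,L)$ be its dimension. Every $g$ in $J_{d-1}$ or in $\bar J$ gives a linear syzygy
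$$
u_g:=(x_0g)\otimes x_1-(x_1g)\otimes x_0\in T\otimes S_1.
$$
The map $\bar J\to H^0(\bar M(1))$, $g\mapsto u_g$, is injective. By \eqref{eqsplit} it induces a splitting
\begin{equation}
\label{eqQ}
\bar M\simeq\left(\bar J\otimes\OO_L(-1)\right)\oplus Q,\qquad\operatorname{rank}Q=d-c-\rho,\qquad\deg Q=\rho-d.
\end{equation}

\begin{proposition}
\label{propjac}
Suppose that $I_{L,d}\subseteq T$. The surjection $K_q(T,S)_j\to K_q(T,R)_j$ factors through the natural surjection
$$
K_q(T,S)_j=H^1(\PP,\Lambda^{q+1}M(j))\longrightarrow H^1(L,\Lambda^{q+1}Q(j)).
$$
In particular, if $K_q(T,R)_j\ne 0$ then $\rho\le d-j-2$.
\end{proposition}

\begin{proof}
By Proposition \ref{propline} we have $K_q(T,S)_j=H^1(L,\Lambda^{q+1}\bar M(j))$. By \eqref{eqQ}, the kernel of the map to $H^1(L,\Lambda^{q+1}Q(j))$ is the image of $\bar J\otimes H^1(L,\Lambda^q\bar M(j-1))$. It is thus spanned by the classes $u_{\bar g}\wedge z$, where $\bar g$ is the restriction of some $g\in J_{d-1}$ and $z\in\Lambda^{q-1}\bar T\otimes\bar S_{j-1+d}$ is a cycle. The cycles $u_{\bar g}\wedge z$ and $u_g\wedge z$ differ by terms of positive weight, so they have the same class.

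By Theorem \ref{thmgreen} we have $K_{q-1}(T,S)_j=0$, so $x_0z=\partial z_0$ and $x_1z=\partial z_1$ for some $z_0,z_1\in\Lambda^qT\otimes S_j$. Then
$$
u_g\wedge z=g\cdot(x_0z_1-x_1z_0)-\partial\big((x_0g)\wedge z_1-(x_1g)\wedge z_0\big),
$$
where $x_0g$ and $x_1g$ in the last term are seen as elements of $T$. Since $g\in J$, this class maps to zero in $K_q(T,R)_j$.

Finally, $Q$ is a sum of line bundles of negative degree, so every summand of $\Lambda^{q+1}Q(j)$ has degree at least $\rho-d+j$. If its $H^1$ is non-zero, this number is at most $-2$.
\end{proof}

\section{Hypersurfaces containing a line}
\label{sec5}
In this section we recall the basic properties of $\Sigma$, and show that it is characterized by the infinitesimal conditions found in \S\ref{sec4}.

\begin{lemma}
\label{lemsigma}
The locus $\Sigma$ is irreducible of codimension $d-2n+1$. For general $F\in\Sigma$, the hypersurface $\{F=0\}$ contains a unique line $L$, and $T:=T_F\Sigma$ satisfies
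$$
T=I_{L,d}+J_d,\qquad \bar T=\bar S_1\cdot\bar J,\qquad\rho(F,L)=n.
$$
Moreover, for $p\le n$ the restriction $H^1(\PP,\Lambda^pM(j_0))\to H^1(L,\Lambda^pM(j_0)|_L)$ is surjective.
\end{lemma}

\begin{proof}
The locus $\Sigma$ is the image of $\GL\times(I_{L,d}\cap U)$, and the differential of this map at $(1,F)$ has image $I_{L,d}+J_d$. Write $F\equiv\sum_{i\ge 2}x_ig_i$ modulo $I_L^2$, with $g_i\in\bar S_{d-1}$. Then $\bar J$ is spanned by the $g_i$. For general $F$ the $2n$ forms $x_0g_i$, $x_1g_i$ are independent, as one sees by taking $g_i=x_0^{2i-4}x_1^{d-2i+3}$. This gives the codimension and the value of $\rho$. By generic smoothness, $T_F\Sigma=I_{L,d}+J_d$ for every line $L$ on a general member of $\Sigma$. The line is unique, because a proper base point free subspace cannot contain $I_{L,d}+I_{L',d}$ with $L\ne L'$.

By the Koszul resolution of $\OO_L$, the last assertion follows from the vanishing of $H^{s+1}(\Lambda^pM(j_0-s))$ for $1\le s\le n$, which holds by Lemma \ref{lemhigher}.
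\end{proof}

That lines produce extra classes is known, see \cite{Vo02,Ot04}. We include a proof valid in our range of degrees, following the infinitesimal method of \cite{Vo02}.

\begin{proposition}
\label{propclass}
Let $f:B\to U$ be a family such that $\GL\cdot f(B)$ is dense in $\Sigma$, and let $\cL\subseteq\cX_B$ be the closure of the union of the lines in the general fibers. Then $[\cL]$ is not in the image of $r_{2n-2}$.
\end{proposition}

\begin{proof}
We may shrink $B$ so that $\cL\to B$ is a $\PP^1$-bundle, and then pass to the saturation. The projection $\cL\to\PP$ is now $\GL$-equivariant, hence a submersion. Fix a general $b\in B$, with fiber $X$ and line $L$, and let
$$
\widetilde M:=\ker(T_bB\otimes\OO_\PP\to\OO_\PP(d)).
$$
This is the sum of a trivial bundle and the bundle $M$ of Lemma \ref{lemsigma}. Its restriction to $X$ is the kernel of $T\cX_B|_X\to T\PP|_X$. Since $\cL\to\PP$ is a submersion, $\widetilde M|_L$ surjects onto $N_{\cL/\cX_B}|_L=N_{L/X}$.

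Consider the natural maps
$$
F^{n-1}H^{2n-2}(\cX_B,\C)\longrightarrow H^{n-1}(\cX_B,\Omega^{n-1}_{\cX_B})\longrightarrow H^{n-1}(X,\Lambda^{n-1}\widetilde M^*|_X).
$$
As $\omega_X=\OO_X(j_0)$, Serre duality identifies the image of $[\cL]$, up to a non-zero constant, with the functional
$$
H^1(X,\Lambda^{n-1}\widetilde M(j_0)|_X)\longrightarrow H^1(L,\Lambda^{n-1}\widetilde M(j_0)|_L)\longrightarrow H^1(L,\det N_{L/X}\otimes\omega_X)=\C.
$$
The first arrow is surjective by Lemma \ref{lemsigma}. The second is surjective because it comes from a surjection of sheaves on a curve. So the image of $[\cL]$ is non-zero.

If $[\cL]$ were in the image of $r_{2n-2}$, by strictness it would come from $F^{n-1}H^{2n-2}(\PP\times B,\C)$. But
$$
H^{n-1}(\PP,\Omega^{n-1}_{\PP\times B}|_{\PP\times\{b\}})=H^{n-1}(\PP,\Omega_\PP^{n-1}),
$$
and $\Omega^1_\PP|_X$ maps to zero in $\widetilde M^*|_X$. The image of $[\cL]$ would then vanish.
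\end{proof}

A line $L$ contained in $\{F=0\}$ satisfies $\rho(F,L)\le n$. The converse is false, as shown by the line $\{x_2=\cdots=x_{n+1}=0\}$ and the Fermat polynomial. The next result rules out such lines along large families.

\begin{proposition}
\label{propgeom}
Let $Y\subseteq U$ be an irreducible $\GL$-invariant closed subvariety of codimension $c$, with $1\le c\le d-2n+1$. Suppose that for general $F\in Y$ there is a line $L$ such that
$$
I_{L,d}\subseteq T_FY\qquad\text{and}\qquad\rho(F,L)\le n.
$$
Then $c=d-2n+1$. If $n\ge 3$, then $Y=\Sigma$.
\end{proposition}

\begin{proof}
The inequality $\rho(F,L)\le n$ means that there is a line $L'=\PP(W)$ such that $F$ lies in
$$
E_{L,L'}:=\{G\in S_d:\ \partial_wG|_L=0\text{ for all }w\in W\}.
$$
Pairs of lines form three orbits under $\GL$, and one of them occurs for general $F\in Y$. Write
$$
F\equiv\bar F+x_2g_2+\cdots+x_{n+1}g_{n+1}\pmod{I_L^2},\qquad\bar F\in\bar S_d,\quad g_i\in\bar S_{d-1}.
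$$

If $L'=L$, then $\bar F=0$. Thus $Y\subseteq\Sigma$, and $Y=\Sigma$ by Lemma \ref{lemsigma}.

If the lines meet in one point, take $W=\langle e_0,e_2\rangle$. Then $E_{L,L'}$ is defined by $\partial\bar F/\partial x_0=g_2=0$ and has codimension $2d$. The orbit has dimension $3n+1$, so
$$
c\ge 2d-3n-1=(d-2n+1)+(d-n-2).
$$
This forces $c=d-2n+1$ and $d=n+2$, and therefore $n=2$.

If the lines are disjoint, take $W=\langle e_2,e_3\rangle$. Then $E:=E_{L,L'}$ is defined by $g_2=g_3=0$ and has codimension $2d$. The orbit has dimension $4n$, so $c\ge 2(d-2n)$. Hence $(d,c)$ is $(2n,1)$ or $(2n+1,2)$, and again $c=d-2n+1$. It remains to exclude this case for $n\ge 3$.

Fix the pair $(L,L')$, and consider the smooth points $F$ of $Y$ which lie in $E$ and satisfy $I_{L,d}\subseteq T_FY$. The closure of this set in $E$ has an irreducible component $Y_0$ whose translates under $\GL$ cover a dense subset of $Y$. The stabilizer of $(L,L')$ is connected, so it preserves $Y_0$. Therefore $\dim Y\le\dim Y_0+4n$, and the codimension of $Y_0$ in $E$ is at most $c+4n-2d\le 1$.

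Let $F\in Y_0$ be general. Since $E+I_{L,d}=S_d$ and $c\ge 1$, the space $E\cap T_FY$ is a proper subspace of $E$. It contains $T_FY_0$. Thus $Y_0$ is a hypersurface in $E$, and
$$
T_FY_0=E\cap T_FY\supseteq E\cap I_{L,d}.
$$
Let $\Delta$ be a reduced equation of $Y_0$. Its derivatives in the directions of $E\cap I_{L,d}$ vanish on $Y_0$, so they vanish identically. Hence $\Delta$ depends only on $\bar F$.

Since $n\ge 3$, the coefficient $g_4$ is present. As $T_FY$ contains $J_d+I_{L,d}$, the forms $x_0g_4$ and $x_1g_4$ lie in $E\cap T_FY=T_FY_0$. So the differential of $\Delta$ at $\bar F$ kills $x_0g_4$ and $x_1g_4$. This holds for general $F\in Y_0$, and then for all $F\in Y_0$. But on $Y_0$ the coefficient $g_4$ can be chosen freely once $\bar F$ is fixed. Hence the differential of $\Delta$ vanishes along $Y_0$, which is absurd.
\end{proof}

\section{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}
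\label{sec6}
In this last section we put the previous results together. For a saturated family let $Y$ be the closure of $f(B)$ in $U$, let $c$ be its codimension, and write $T=T_FY$ for general $F\in Y$.

\begin{proposition}
\label{propfinal}
Let $n\ge 3$, and suppose the family is saturated, of corank at most $d-2n+1$ at every point. If $Y\ne\Sigma$ then $\mathbf{H}_{n-1}=0$. If $Y=\Sigma$ then $\dim\mathbf{H}_{n-1}\le 1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemR} we have $K_q(T,R)_{j_0}=0$ for $q\le n-3$. So by \eqref{eqkernel} the general fiber of $\cE^{n-1}$ is dual to
$$
K_{n-2}(T_bB,R)_{j_0}=K_{n-2}(T,R)_{j_0}.
$$
Suppose $\mathbf{H}_{n-1}\ne 0$. Then this space is non-zero by Proposition \ref{propnori}. Lemma \ref{lemR} gives $c=d-2n+1$, so that $j_0=(n-2)+c-1$, and also $K_{n-2}(T,S)_{j_0}\ne 0$. By Propositions \ref{propline} and \ref{propjac} there is a line $L$ with $I_{L,d}\subseteq T$ and $\rho(F,L)\le d-j_0-2=n$. Proposition \ref{propgeom} then shows that $Y=\Sigma$.

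Assume from now on that $Y=\Sigma$, and let $b\in B$ be general. By Lemma \ref{lemsigma} and \eqref{eqQ}, the bundle $Q$ has rank $n-1$ and $\Lambda^{n-1}Q(j_0)=\OO_L(-2)$. By Proposition \ref{propjac}, the sheaf $\cE^{n-1}$ has generic rank at most one.

We claim that for every non-zero $\tau\in T_b^*B$ the contraction
\begin{equation}
\label{eqcontr}
\iota_\tau:K_{n-1}(T_bB,R)_{j_0}\longrightarrow K_{n-2}(T_bB,R)_{j_0}
\end{equation}
is surjective. Let $\widetilde M$ be as in the proof of Proposition \ref{propclass}, and let $M'$ be the kernel of $\widetilde M|_L\to\bar M\to Q$. The fibers of $M'$ contain $\ker(T_bB\to\bar T)$, and their images in $\bar T$ contain the values of the syzygies $u_g$ for $g\in\bar J$. As $\bar T=\bar S_1\cdot\bar J$, these fibers span $T_bB$. So $\tau$ does not vanish on $M'$, and the composite
$$
\Lambda^n\widetilde M|_L\xrightarrow{\ \iota_\tau\ }\Lambda^{n-1}\widetilde M|_L\longrightarrow\Lambda^{n-1}Q
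$$
is a non-zero map to a line bundle. It is therefore surjective on $H^1$ after any twist. By Lemma \ref{lemsigma}, the space $K_{n-1}(T_bB,S)_{j_0}=H^1(\PP,\Lambda^n\widetilde M(j_0))$ then surjects onto $H^1(L,\Lambda^{n-1}Q(j_0))$. The claim follows from Proposition \ref{propjac}.

Let $s_1,s_2\in\mathbf{H}_{n-1}$ with $s_1\ne 0$. View them as sections of $\cE^{n-1}$ over a small ball of general points on which $s_1$ has no zeros. There $s_2=hs_1$ for a holomorphic function $h$. The sequence
$$
0\to\cC^n\to F^{n-1}\DR/F^{n+1}\DR\to\cC^{n-1}\to 0
$$
has a connecting map $\delta:\cE^{n-1}\to\cE^n$, which kills $s_1$ and $s_2$. By the Leibniz rule,
$$
0=\delta(hs_1)=h\,\delta(s_1)+dh\wedge s_1=dh\wedge s_1.
$$
On the fibers, exterior product with $\tau\ne 0$ is the transpose of \eqref{eqcontr}, so it is injective. Thus $h$ is constant, and $s_2=hs_1$ in $\mathbf{H}_{n-1}$ by Proposition \ref{propnori}(ii).
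\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply Propositions \ref{propnori}(i) and \ref{propfinal} to the saturation of the family. By \eqref{eqleray}, the cokernel of $r_{2n-2}$ has dimension at most one, and it vanishes unless $\GL\cdot f(B)$ is dense in $\Sigma$. In the latter case Lemma \ref{lemsigma} gives the uniqueness of the line, and Proposition \ref{propclass} shows that $[\cL]$ is a non-zero element of the cokernel.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Normal functions restrict injectively to a dense open subset, and pull back injectively to the saturation. So we may assume that the family is saturated, of corank at most $d-5$ everywhere. The closure of its image is $\Sigma$ only if the original $Y$ is $\Sigma$.

The kernel of the class map from horizontal normal functions to $H^1(B,\VV_\Z)$ is a quotient of $\mathbb{H}^0(B,\DR/F^2\DR)$. Since $H^0(B,\VV)=0$, this last group is the kernel of $\mathbf{H}_2\to H^1(B,\VV_\C)$. That map is surjective by Proposition \ref{propnori}, hence bijective by Propositions \ref{propfinal} and \ref{propclass}. So the horizontal normal functions embed into the finitely generated group $H^1(B,\VV_\Z)$, which has rank one if $Y=\Sigma$ and rank zero otherwise. The class of the normal function of $d\cdot L-H^2$ is the image of $d\cdot[\cL]$ under \eqref{eqleray} \cite[\S8.2]{Vo03}, which is non-zero.

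Finally, a cycle homologous to zero on a very general member of $Y$ spreads out over some dominant family $B\to Y$. Its Abel--Jacobi invariant is then a value of a horizontal normal function on $B$, so it is torsion if $Y\ne\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that the family is saturated. Since $c\le d-2n$, Lemma \ref{lemR} gives $K_q(T,R)_{j_0}=0$ for $q\le n-2$. Suppose that $K_{n-1}(T,R)_{j_0}\ne 0$. By the same lemma $c=d-2n\ge 1$, so that $j_0=(n-1)+c-1$, and $K_{n-1}(T,S)_{j_0}\ne 0$. Propositions \ref{propline} and \ref{propjac} provide a line $L$ with $I_{L,d}\subseteq T$ and $\rho(F,L)\le n$. Proposition \ref{propgeom} now gives $c=d-2n+1$, a contradiction.

Hence $K_q(T,R)_{j_0}=0$ for all $q\le n-1$. By \eqref{eqkernel} and Proposition \ref{propnori} we get $\mathbf{H}_{n-1}=\mathbf{H}_n=0$, and then $H^a(B,\VV)=0$ for $a\le n-1$. By \eqref{eqleray}, the map $r_k$ is bijective for $k<2n$.

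The smooth locus of $\Sigma$ is a family of corank $d-2n+1$, and for it $r_{2n-2}$ is not surjective by Proposition \ref{propclass}.
\end{proof}

\end{document}
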